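\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\td}{\mathbb{T}^d}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\ep}{\varepsilon}
\newcommand{\Reg}{\mathcal{R}}

\newtheorem{teo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}

\begin{document}

\title{Regularity and vacuum for mean-field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-field games; congestion; partial regularity; vacuum}
\subjclass[2020]{35Q89, 35A01, 35B65}

\begin{abstract}
Second-order mean-field games with congestion are known to have smooth solutions with positive density for short times, and weak solutions for all times. We prove that the restriction to short times cannot be removed. In every dimension, and for every positive congestion exponent in the uniqueness range of Lions, a smooth bounded potential can make the density vanish on an open set. We also prove that, for any terminal time and for sub-quadratic or quadratic Hamiltonians, there is a bounded solution that is $C^\infty$ on an open set carrying all the mass. In the sub-quadratic case, the density is H\"older continuous and the solution is smooth wherever the density is positive. Finally, we find the optimal order of the existence time of positive smooth solutions in terms of the size of the potential.
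\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This paper concerns the mean-field game with congestion
\begin{equation}
\label{maineq}
\begin{cases}
-u_t-\Delta u+m^{\alpha}H_0\left(x, \frac{Du}{m^{\alpha}}\right)+b\cdot Du=V(x,m),\\
m_t-\Delta m-\div\left(D_pH_0\left(x, \frac{Du}{m^{\alpha}}\right)m\right)-\div(bm)=0,\\
u(x, T)=\Psi(x),\quad m(x, 0)=m_0(x),
\end{cases}
\end{equation}
posed in $\Omega_T=\td\times[0,T]$, where $\td=\rd/\mathbb{Z}^d$ and $T>0$ is arbitrary. The unknowns are the value function $u$ and the density $m\geq 0$. The data $H_0,b,V,\Psi,m_0$ are smooth, $m_0>0$, and $\alpha>0$. The Hamiltonian grows like $|p|^\gamma$ with $1<\gamma\leq 2$, and $\gamma'=\frac{\gamma}{\gamma-1}$. The main examples are
\begin{equation}
\label{h0e}
H_0(p)=\frac{|p|^2}{2}\qquad\text{and}\qquad H_0(p)=\sup_v\Big[-v\cdot p-(1+|v|^2)^{\frac{\gamma'}{2}}\Big].
\end{equation}
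Section \ref{assump} contains the precise hypotheses and the definition of weak solution.

P.-L. Lions \cite{LCDF} proved that smooth solutions are unique under a monotonicity condition, which for \eqref{h0e} reads $\alpha\leq \frac4\gamma$. Under the strict form of that condition, Gomes and Voskanyan \cite{GV} constructed $C^\infty$ solutions with $m>0$ when $\gamma<2$, $\alpha<\frac{2}{d-2}$, and $T$ is small. Our first result holds for every $T$, in every dimension, for $1<\gamma\le 2$ and $0<\alpha<\gamma'$. This range contains that of Lions, except for the single pair $\gamma=\alpha=2$.

\begin{teo}\label{main}
Suppose that Assumptions \ref{data}--\ref{alf} hold, and let $T>0$. Then \eqref{maineq} has a weak solution $(u,m)$, with $u$ and $m$ bounded, that has the following properties.
\begin{enumerate}
\item There is a relatively open set $\Reg\subset\Omega_T$ in which $(u,m)$ is a $C^\infty$ solution of \eqref{maineq} with $m>0$. Outside $\Reg$, $m=0$ and $Du=0$ almost everywhere.
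\item If $\gamma<2$, then $m\in C^{\theta,\theta/2}(\Omega_T)$ with $\theta=\frac2\gamma-1$, and $\Reg=\{m>0\}$.
\end{enumerate}
If Assumptions \ref{mono} and \ref{incr} also hold, there is no other weak solution.
\end{teo}

Thus, for $\gamma<2$, the only obstruction to global smooth solutions is the vanishing of $m$. One might expect the diffusion to prevent this, as it does when $\alpha=0$. Our second result shows that it does not.

\begin{teo}\label{vacuum}
Let $\alpha>0$, and let $H_0=H_0(p)$ be even and satisfy Assumptions \ref{ham} and \ref{mono}. Let
\[
b=0,\qquad V(x,m)=K\cos(2\pi x_1)+\arctan m .
\]
For each $\tau\in(0,\frac14)$, there is $K_0$ such that the following holds for all $K\geq K_0$, all $T\geq 2\tau$, and all $\Psi,m_0$ as in Assumption \ref{data} that are even functions of $x_1$ alone.
\begin{enumerate}
\item Problem \eqref{maineq} has no $C^\infty$ solution with $m>0$.
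\item If $(\gamma,\alpha)\neq(2,2)$, the unique weak solution satisfies $m=0$ almost everywhere in
\[
\left\{|x_1|\leq \tfrac12-\tau\right\}\times\left[\tfrac\tau2,T-\tfrac\tau2\right].
\]
\end{enumerate}
\end{teo}

For instance, one may take $m_0\equiv1$, $\Psi\equiv0$, the second Hamiltonian in \eqref{h0e} with $\gamma<2$, and $\alpha>0$ as small as desired. These data satisfy all the hypotheses of \cite{GV}. Hence, the main theorem of that paper is false without the restriction on $T$. Our last result gives the optimal form of this restriction.

\begin{teo}\label{time}
Fix $\alpha>0$ and $H_0,b,\Psi,m_0$ as in Assumptions \ref{data} and \ref{ham}.
\begin{enumerate}
\item There is $c>0$ such that \eqref{maineq} has a $C^\infty$ solution with $m>0$ whenever $V$ is smooth, $|V|\leq K$, $K\geq1$, and $T\leq cK^{-2/\gamma'}$.
\item Let $H_0$ be as in Theorem \ref{vacuum}, $b=0$, $\Psi\equiv 0$, and $m_0\equiv1$. There is $C$ such that, for each $K\geq C$, some smooth $V$, strictly increasing in $m$ and with $|V|\leq K$, admits no such solution for any $T\geq CK^{-2/\gamma'}$.
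\end{enumerate}
\end{teo}

We do not prove that $m$ is continuous when $\gamma=2$, and we do not treat $\gamma>2$. Symmetry is essential in our proof of Theorem \ref{vacuum}, and we make no claim about non-symmetric data.

Mean-field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC}. Congestion models go back to \cite{LCDF}. Stationary versions of \eqref{maineq}, with a positive source in the Fokker--Planck equation, have smooth positive solutions \cite{GMit,EG}. For the time-dependent problem, Graber \cite{Gr} obtained short-time weak solutions. Cirant, Gianni, and Mannucci \cite{CGM} then proved short-time existence of regular solutions with no growth conditions, and Ambrose \cite{Am} obtained classical solutions under smallness conditions. What is new in Theorem \ref{time} is therefore the size of the time interval and its optimality.

For arbitrary $T$, the closest work is that of Achdou and Porretta \cite{AP}. They proved existence and uniqueness of weak solutions for $1<\gamma\leq2$ and $\alpha\leq\frac4\gamma$, with $(\gamma,\alpha)\neq(2,2)$, allowing rougher data and more general couplings than ours; see also \cite{FGT}. They point out that neither upper bounds nor positivity of $m$ were known for large $T$. In our setting, Theorem \ref{main} gives the upper bound and Theorem \ref{vacuum} disproves positivity. Classical solutions of first-order congestion problems were constructed by Mu\~noz \cite{Mu}. Non-existence for large $T$ was known for strongly aggregating couplings \cite{CG}, whereas our examples are monotone.

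Here is the reason to expect a vacuum. In the control problem behind \eqref{maineq}, an agent with velocity $v$ pays $m^\alpha L_0(x,v+b)+V(x,m)$ per unit time, where $L_0$ is the Lagrangian of $H_0$. Motion is cheap where $m$ is small, so the last agents leave an expensive region very fast. For $H_0=\frac{|p|^2}{2}$ and $b=0$, consider stationary states with $u=-\frac{m^\alpha}{\alpha}-\lambda t$. Then $\phi=m^{\alpha+1/2}$ formally solves
\[
\Delta\phi=\left(\alpha+\tfrac12\right)(V-\lambda)\,\phi^{\frac{1}{2\alpha+1}} .
\]
This is an equation of Alt--Phillips type \cite{AltP}, whose solutions can vanish on open sets. This computation is only a motivation and is not used below.

The paper is organized as follows. After the assumptions in Section \ref{assump}, Section \ref{estim} derives a Morrey bound for the flux from the Hamilton--Jacobi equation. This bound needs no control of $\frac1m$, and it is subcritical when $\gamma<2$. Section \ref{quad} treats the critical case $\gamma=2$ through a localized Lasry--Lions identity. In Section \ref{symm}, we prove the estimates that force the density to vanish. Theorem \ref{main} is proved in Section \ref{exist}, and Theorems \ref{vacuum} and \ref{time} in Section \ref{last}.

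\section{Assumptions}
\label{assump}

Assumptions \ref{data} and \ref{ham} concern smoothness and growth. Assumption \ref{alf} makes the flux small where the density is small. Assumptions \ref{mono} and \ref{incr} are the uniqueness conditions of \cite{LCDF}. For $\alpha>0$, all five follow from the hypotheses of \cite{GV}.

\begin{hyp}\label{data}
The functions $\Psi,m_0\colon\td\to\Rr$, $b\colon\td\times[0,\infty)\to\rd$, and $V\colon\td\times[0,\infty)\to\Rr$ are $C^\infty$. Moreover, $m_0>0$, $\int_{\td} m_0=1$, $b$ is bounded, and $-C\leq V(x,m)\leq C(1+m^\alpha)$ for some constant $C$.
\end{hyp}

\begin{hyp}\label{ham}
The Hamiltonian $H_0\colon\td\times\rd\to\Rr$ is $C^\infty$. Set $\ell=p\cdot D_pH_0-H_0$. There are $\gamma\in(1,2]$ and $C_0\geq1$ such that
\[
\ell\geq0,\qquad \min\{H_0,\ell\}\geq \frac{|p|^\gamma}{C_0}-C_0,\qquad |D_pH_0|\leq C_0(1+|p|^{\gamma-1}).
\]
\end{hyp}

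\begin{hyp}\label{alf}
The congestion exponent satisfies $0<\alpha<\gamma'$.
\end{hyp}

\begin{hyp}\label{mono}
We have $D^2_{pp}H_0>0$ and $\ell\geq\frac\alpha4\,p^tD^2_{pp}H_0\,p$.
\end{hyp}

\begin{hyp}\label{incr}
For each $x$, the map $m\mapsto V(x,m)$ is strictly increasing.
\end{hyp}

\begin{rem}\label{range}
Since $p\cdot D_p\ell=p^tD^2_{pp}H_0\,p$, Assumption \ref{mono} gives $\ell\leq C|p|^{4/\alpha}$ for $|p|\geq1$. With Assumption \ref{ham}, this forces $\alpha\leq\frac4\gamma$. Also, $\frac4\gamma\leq\gamma'$, with equality only for $\gamma=2$. Hence, for $\alpha>0$, Assumptions \ref{ham} and \ref{mono} imply Assumption \ref{alf} unless $\gamma=\alpha=2$.
\end{rem}

Both Hamiltonians in \eqref{h0e} satisfy Assumption \ref{ham} and $p^tD^2_{pp}H_0\,p\leq\gamma\ell$. Thus, they satisfy Assumption \ref{mono} for $\alpha\leq\frac4\gamma$.

We write the equations in \eqref{maineq} as $u_t+\Delta u=G$ and $m_t-\Delta m=\div J$, where
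\begin{equation}\label{GJ}
G=m^\alpha H_0\Big(x,\frac{Du}{m^\alpha}\Big)+b\cdot Du-V(x,m),\qquad
J=mD_pH_0\Big(x,\frac{Du}{m^\alpha}\Big)+mb .
\end{equation}
On $\{m=0\}$, we set $G=-V(x,0)$ and $J=0$. Unless a domain is specified, $\int$ and $\iint$ denote integrals over $\td$ and $\Omega_T$. The next definition is that of \cite[Section 3.2]{AP}, adapted to bounded functions.

\begin{df}\label{weak}
A weak solution of \eqref{maineq} is a pair $u,m\in L^\infty(\Omega_T)\cap L^2(0,T;H^1(\td))$ with $m\geq0$, $Du=0$ a.e. in $\{m=0\}$, $G\in L^1(\Omega_T)$, and $J\in L^2(\Omega_T)$, such that:
\begin{enumerate}
\item $m_t-\Delta m=\div J$ in the sense of distributions, and $m(0)=m_0$;
\item there is $u_0\in L^\infty(\td)$ such that, for all nonnegative $\phi\in C^\infty(\Omega_T)$,
\begin{equation}\label{sub}
\int u_0\phi(0)+\iint \big(u\phi_t+Du\cdot D\phi+G\phi\big)\leq\int\Psi\phi(T),
\end{equation}
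and
\begin{equation}\label{energy}
\int u_0m_0\geq\int\Psi m(T)+\iint (J\cdot Du-mG).
\end{equation}
\end{enumerate}
\end{df}

Here, $m_t\in L^2(0,T;H^{-1}(\td))$, so $m\in C([0,T];L^2(\td))$ and its traces are defined. We will see that \eqref{energy} is always an equality. A smooth solution with $m>0$ is a weak solution, with $u_0=u(\cdot,0)$.

Besides the Schauder estimates for the heat equation, we use two classical facts; see \cite[Chapters III--V]{LSU}. Let $O$ be relatively open in $\Omega_T$.
\begin{itemize}
\item[(P1)] Let $w\in C^{2,1}(O)$ satisfy $|w|\leq\Lambda$, $|w_t+\Delta w|\leq\Lambda(1+|Dw|^2)$, and $w=\Psi$ on $O\cap\{t=T\}$. Then, on each compact subset of $O$, $Dw$ is bounded in a H\"older norm in terms of $\Lambda$, $\Psi$, and the two sets.
\item[(P2)] Let $w_t-\Delta w=\div j$ in $O$, with $j$ bounded and with smooth data on $O\cap\{t=0\}$. Then, on each compact subset of $O$ and for each $a\in(0,1)$, $w$ is bounded in $C^{a,a/2}$ in terms of $\|w\|_{L^2}$, $\|j\|_{L^\infty}$, the data, $a$, and the two sets.
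\end{itemize}

\section{Estimates for the regularized problem}
\label{estim}

In this section and the next, Assumptions \ref{data}--\ref{alf} are in force. For $0<\ep\leq1$ and $0\leq\sigma\leq1$, we consider smooth solutions, with $m\geq0$, of
\begin{equation}\label{reg}
\begin{cases}
u_t+\Delta u=G:=n^\alpha H_0(x,Q)+b\cdot Du-V(x,m),\\
m_t-\Delta m=\div J,\qquad J:=mD_pH_0(x,Q)+mb,\\
u(\cdot,T)=\Psi,\quad m(\cdot,0)=\sigma m_0,
\end{cases}
\qquad n=m+\ep,\quad Q=\frac{Du}{n^\alpha}.
\end{equation}
Note that $\int m(t)=\sigma\leq 1$. Constants may depend on the data and on $T$, but not on $\ep$, $\sigma$, or the solution. Set
\[
h=n^\alpha(1+|Q|^\gamma),\qquad M=1+\max_{\Omega_T}m,\qquad \theta=\frac2\gamma-1=1-\frac2{\gamma'}\in[0,1).
\]
Assumptions \ref{data} and \ref{ham} give the pointwise relations
\begin{gather}
ch-C(1+n^\alpha)\leq G\leq C(1+h),\qquad J\cdot Du-mG=mn^\alpha\ell(x,Q)+mV,\label{pw1}\\
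|Du|\leq n^{\alpha/\gamma'}h^{1/\gamma},\qquad |J|\leq Cn^{1-\alpha/\gamma'}h^{1/\gamma'}.\label{pw2}
\end{gather}
By Assumption \ref{alf}, both powers of $n$ in \eqref{pw2} are positive.

We regard functions on $\td$ as periodic functions on $\rd$. For $z=(x,t)$, we write $P_r(z)=B_r(x)\times(t-r^2,t+r^2)$, and $f_{z,r}$ is the mean of $f$ over $P_r(z)$. We extend $h$ and $J$ by zero for $t\notin[0,T]$. We extend $m$ by $\sigma m_0$ for $t<0$, and as a solution of the heat equation for $t>T$.

The first lemma is a standard potential estimate.

\begin{lemma}\label{heat}
Let $J$ be a bounded periodic field that vanishes for $t\notin[0,T]$. Suppose that $\fint_{P_r(z)}|J|\leq Ar^{\theta-1}$ for all $z$ and all $r\leq1$. Let $w$ be the periodic solution of $w_t-\Delta w=\div J$ that vanishes for $t\leq0$. Then
\[
\fint_{P_r(z)}|w-w_{z,r}|\leq CAr^\theta\qquad\text{for all $z$ and all $r\leq1$.}
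\]
\end{lemma}
\begin{proof}
For $r\geq1$, the part of $P_r(z)$ with $0\le t\le T$ is covered by $Cr^d$ unit cylinders. So the hypothesis holds for all $r>0$, with $CA$ in place of $A$. We have $w=D\Gamma*J$, where $\Gamma$ is the heat kernel on $\rd$. With $\|(x,t)\|=\max\{|x|,|t|^{1/2}\}$,
\[
|D\Gamma(y)|\leq \frac{C}{\|y\|^{d+1}},\qquad |D\Gamma(y)-D\Gamma(y')|\leq \frac{C\|y-y'\|}{\|y\|^{d+2}}\quad\text{if }\|y-y'\|\leq\frac{\|y\|}2 .
\]
By the first bound, the potential of $J\mathbf 1_{P_{2r}(z)}$ has mean absolute value at most $Cr\fint_{P_{2r}(z)}|J|\leq CAr^\theta$ on $P_r(z)$. By the second, the oscillation on $P_r(z)$ of the remaining potential is at most
\[
C\sum_{i\geq2}r\fint_{P_{2^ir}(z)}|J|\leq CAr^\theta\sum_{i\geq2}2^{i(\theta-1)}\leq CAr^\theta. \qedhere
\]
\end{proof}

Fix $q>\max\{1,\frac d2,\frac1\alpha\}$, and let $\kappa=\frac1q$.

\begin{pro}\label{morrey}
For all $z$ and all $r\leq1$,
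\begin{equation}\label{three}
\|u\|_{L^\infty(\Omega_T)}\leq CM^{\alpha-\kappa},\qquad
\fint_{P_r(z)}h\leq \frac{CM^{\alpha-\kappa}}{r^{2}},\qquad
\fint_{P_r(z)}|m-m_{z,r}|\leq CM^{1-\kappa/\gamma'}r^\theta .
\end{equation}
\end{pro}
\begin{proof}
Since $n\leq M$ and $\int n\leq2$, we have $\|1+n^\alpha(t)\|_{L^q}\leq CM^{\alpha-\kappa}$ for each $t$. Where $Du=0$, we have $G=-n^\alpha\ell(x,0)-V\leq C$. The maximum principle then gives $u\geq-C$. By \eqref{pw1}, $-u_t-\Delta u\leq C(1+n^\alpha)$. Hence, by Duhamel's formula,
\[
u\leq\|\Psi\|_\infty+CM^{\alpha-\kappa}\int_0^T\big(1+s^{-\frac d{2q}}\big)\,ds\leq CM^{\alpha-\kappa}.
\]

Next, let $z=(x_0,t_0)$ and $I=(t_0-r^2,t_0+r^2)\cap(0,T)$. Take $\zeta\in C_c^\infty(B_{2r}(x_0))$ with $0\leq\zeta\leq1$, $\zeta=1$ on $B_r(x_0)$, and $|\Delta\zeta|\leq Cr^{-2}$. Then
\[
\int_I\int_{\rd}\zeta G=\int_I\int_{\rd}(\zeta u_t+u\Delta\zeta)\leq Cr^d\|u\|_\infty,
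\qquad
\int_I\int_{\rd}\zeta(1+n^\alpha)\leq Cr^{2+d-d/q}M^{\alpha-\kappa}.
\]
Because $\frac dq<2$, the second estimate in \eqref{three} follows from \eqref{pw1}.

Finally, \eqref{pw2} and Jensen's inequality give
\[
\fint_{P_r(z)}|J|\leq CM^{1-\alpha/\gamma'}\big(M^{\alpha-\kappa}r^{-2}\big)^{1/\gamma'}=CM^{1-\kappa/\gamma'}r^{\theta-1}.
\]
We apply Lemma \ref{heat} to $w=m-\sigma e^{t_+\Delta}m_0$. The subtracted function is Lipschitz, so the third estimate follows.
\end{proof}

\begin{cor}\label{holder}
If $\gamma<2$, then $\|u\|_{L^\infty(\Omega_T)}+\|m\|_{C^{\theta,\theta/2}(\Omega_T)}\leq C$.
\end{cor}
\begin{proof}
Here $\theta>0$. By Campanato's characterization of H\"older spaces \cite[Chapter IV]{Lie}, the $C^{\theta,\theta/2}$ seminorm of $m$ is at most $CM^{1-\kappa/\gamma'}$. Since $\int m(t)\leq1$, we get $M\leq 2+CM^{1-\kappa/\gamma'}$. Hence, $M\leq C$.
\end{proof}

Higher regularity is local, and it needs a lower bound on $n$.

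\begin{lemma}\label{boot}
Let $(u,m)$ solve \eqref{reg}, where $\ep=0$ is allowed, with $u\in C^{2,1}$ and $m\ge0$ continuous. Suppose that $|u|\leq\Lambda$ and $\Lambda^{-1}\leq n\leq\Lambda$ in a relatively open set $O\subset\Omega_T$. Then $u,m\in C^\infty(O)$. On compact subsets of $O$, their derivatives have bounds that depend on $\Lambda$, but not otherwise on $\ep$, $\sigma$, or the solution.
\end{lemma}
\begin{proof}
In $O$, we have $|G|\leq C(1+|Du|^2)$. By (P1), $Du$ is locally H\"older continuous. So $J$ is locally bounded, and $m$ is locally H\"older continuous by (P2). Suppose that $Du$ and $m$ belong locally to the parabolic H\"older space of order $k+a$, with $0<a<1$. Then so do $G$ and $J$. By the Schauder estimates, $Du$ and $m$ belong locally to the space of order $k+1+a$. Each step comes with a bound, and the lemma follows by induction.
\end{proof}

\section{Estimates for quadratic Hamiltonians}
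\label{quad}

Let $\gamma=2$. Then $\theta=0$, and \eqref{three} bounds only the mean oscillation of $m$. To get pointwise information, we use the blow-up method of partial regularity theory; see \cite{GG}.

For $t>T$, we set $u=\Psi$ and $G=\Delta\Psi$. For any number $\bar M\geq M$, we normalize
\[
v=\frac u{\bar M^\alpha},\qquad g=\frac G{\bar M^\alpha},\qquad w=\frac m{\bar M},\qquad j=\frac J{\bar M}.
\]
In $\rd\times(0,\infty)$, we have $0\leq w\leq1$, $v_t+\Delta v=g$, $w_t-\Delta w=\div j$, and
\begin{equation}\label{struct}
|Dv|^2+|j|^2+|g|\leq\Lambda(g+\Lambda),\qquad wg-j\cdot Dv\leq\Lambda,\qquad w^\alpha|j|\leq\Lambda(1+|Dv|),
\end{equation}
where $\Lambda$ depends only on the data. For $t\leq T$, this follows from \eqref{pw1}, \eqref{pw2}, and $|j|\leq C(1+|Q|)$. For $t>T$, it holds because $j=0$ and $Dv$, $g$ are bounded. For $P_r(z)\subset\{t>0\}$, we define the excess
\[
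E(z,r)=r+\Big(\fint_{P_r(z)}|v-v_{z,r}|^2+|w-w_{z,r}|^2\Big)^{1/2}.
\]
In the next three statements, $\mu>0$ is given, $P_r(z)\subset\{t>0\}$, and all constants depend only on $\mu,\Lambda,\alpha$, and $d$.

The first step is a Caccioppoli inequality. We obtain it by localizing the Lasry--Lions identity \cite{LL} between the solution and a constant state. For inequalities of this type in stationary first-order games, see \cite{ADGU}.

\begin{lemma}\label{cacc}
If $w_{z,r}\geq\mu$, then $\displaystyle r^2\fint_{P_{3r/4}(z)}\big(|Dv|^2+|j|^2+|g|\big)\leq CE(z,r)^2$.
\end{lemma}
\begin{proof}
Subtracting a constant from $v$, we may assume that $v_{z,r}=0$. Let $f=w-w_{z,r}$. Let $\eta=\zeta^2$, where $\zeta\in C_c^\infty(P_r(z))$ is a standard cutoff equal to $1$ on $P_{3r/4}(z)$. All integrals in this proof are over $P_r(z)$. Expanding $\iint(\eta vf)_t=0$ and integrating by parts, we find
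\[
w_{z,r}\iint\eta g=\iint\eta(wg-j\cdot Dv)+\iint(\eta_t+\Delta\eta)vf+\iint(2fDv-vj)\cdot D\eta .
\]
Let $I=\iint\eta(|Dv|^2+|j|^2+|g|)$ and $E=E(z,r)$. By the second inequality in \eqref{struct} and the Cauchy--Schwarz inequality, the right-hand side is at most $Cr^dE^2+C(r^dE^2I)^{1/2}$. By the first inequality in \eqref{struct} and $w_{z,r}\geq\mu$, the same bound holds for $I$, with a larger $C$. Hence, $I\leq Cr^dE^2$.
\end{proof}

\begin{lemma}\label{decay}
There are $\lambda\in(0,\frac14)$ and $\delta>0$ such that, if $w_{z,r}\geq\mu$ and $E(z,r)\leq\delta$, then $E(z,\lambda r)\leq\frac12E(z,r)$.
\end{lemma}
\begin{proof}
Fix $\lambda\in(0,\frac14)$, and suppose that no $\delta$ works. Then there is a sequence of normalized solutions, and of cylinders $P_{r_k}(z_k)$, with
\[
w_{z_k,r_k}\geq\mu,\qquad E_k:=E(z_k,r_k)\to0,\qquad E(z_k,\lambda r_k)>\tfrac12E_k .
\]
Write $P_\rho=P_\rho(0)$, and map $P_{r_k}(z_k)$ onto $P_1$ by a parabolic change of variables. In the new variables, set
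\[
v_k=\frac{v-v_{z_k,r_k}}{E_k},\qquad w_k=\frac{w-w_{z_k,r_k}}{E_k},\qquad g_k=\frac{r_k^2g}{E_k},\qquad j_k=\frac{r_kj}{E_k}.
\]
Then $\partial_tv_k+\Delta v_k=g_k$, $\partial_tw_k-\Delta w_k=\div j_k$, and $\fint_{P_1}(v_k^2+w_k^2)\leq1$.

By Lemma \ref{cacc}, $Dv_k$ and $j_k$ are bounded in $L^2(P_{3/4})$, and $\|g_k\|_{L^1(P_{3/4})}\leq CE_k\to0$. The energy estimate for the heat equation bounds $Dw_k$ in $L^2_{\rm loc}(P_{3/4})$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}, along a subsequence, $v_k\to v_\infty$ and $w_k\to w_\infty$ in $L^2_{\rm loc}(P_{3/4})$, and $j_k\rightharpoonup j_\infty$ in $L^2(P_{3/4})$.

The limit $v_\infty$ solves the backward heat equation. Thus, $|Dv_\infty|+|\partial_tv_\infty|\leq C$ in $P_{1/2}$. Moreover, $Dv_k\to Dv_\infty$ in $L^1(P_{1/2})$. To see this, split $v_k-v_\infty$ into the backward heat potential of $g_k\mathbf 1_{P_{3/4}}$ and a solution of the homogeneous equation. The potential and its gradient tend to zero in $L^1(P_1)$. The other part then tends to zero in $L^1_{\rm loc}(P_{3/4})$, and hence locally with all its derivatives.

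Where $w\geq\frac\mu2$, the last inequality in \eqref{struct} and $r_k\leq E_k$ give $|j_k|\leq C(1+|Dv_k|)$. The rest of $P_{1/2}$ has measure at most $CE_k^2$, so the integral of $|j_k|$ over it tends to zero. Therefore, $|j_\infty|\leq C(1+|Dv_\infty|)\leq C$ in $P_{1/2}$. By (P2), $w_\infty$ is bounded by $C$ in $C^{1/2,1/4}(P_{1/4})$. It follows that
\[
\frac12\leq\limsup_{k\to\infty}\frac{E(z_k,\lambda r_k)}{E_k}\leq C\lambda^{1/2},
\]
where $C$ depends neither on $\lambda$ nor on the sequence. This is impossible if $\lambda$ is small.
\end{proof}

\begin{cor}\label{epsreg}
There is $\delta_1>0$ such that, if $w_{z,r}\geq\mu$ and $E(z,r)\leq\delta_1$, then $|w-w_{z,r}|\leq\frac\mu2$ in $P_{r/2}(z)$.
\end{cor}
\begin{proof}
Take $\lambda$ and $\delta$ from Lemma \ref{decay}, with $\frac\mu2$ in place of $\mu$. For $y\in P_{r/2}(z)$ and $r_i=\lambda^ir/2$,
\[
E(y,r_0)+|w_{y,r_0}-w_{z,r}|\leq CE(z,r),\qquad |w_{y,r_{i+1}}-w_{y,r_i}|\leq CE(y,r_i).
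\]
If $\delta_1$ is small, induction gives $E(y,r_i)\leq C2^{-i}\delta_1\leq\delta$ and $|w_{y,r_i}-w_{z,r}|\leq C'\delta_1\leq\frac\mu2$ for all $i$. Since $w$ is continuous, $w_{y,r_i}\to w(y)$.
\end{proof}

\begin{pro}\label{bounded}
If $\gamma=2$, then $\|u\|_{L^\infty(\Omega_T)}+\|m\|_{L^\infty(\Omega_T)}\leq C$.
\end{pro}
\begin{proof}
By \eqref{three}, it suffices to bound $M$. Suppose that $M$ is large, and take $\bar M=M$. Since $0\leq w\leq1$, \eqref{three} gives
\begin{equation}\label{small}
|v|\leq CM^{-\kappa},\qquad \fint_{P_r(z)}|w-w_{z,r}|^2\leq\fint_{P_r(z)}|w-w_{z,r}|\leq CM^{-\kappa/2}\qquad(r\leq1).
\end{equation}
Let $z=(x_0,t_0)\in\Omega_T$ be a maximum point of $m$, so that $w(z)=1-\frac1M>\frac34$. The mass bound gives $w_{z,r}\leq CM^{-1}r^{-d}$ for $r\le1$. By continuity in $r$, there is $r\leq CM^{-1/d}\leq\frac12$ with $w_{z,r}=\frac12$.

We claim that $t_0\geq r^2$. Otherwise, at least $\frac38$ of $P_{2r}(z)$ lies in $\{t<0\}$, where $w\leq C/M$. Then \eqref{small} gives $w_{z,2r}\leq CM^{-\kappa/2}$. This contradicts $w_{z,2r}\geq2^{-d-2}w_{z,r}$.

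Thus, $P_r(z)\subset\{t>0\}$ and $E(z,r)\leq CM^{-\kappa/4}+CM^{-1/d}$. Corollary \ref{epsreg}, with $\mu=\frac12$, now gives $w(z)\leq\frac34$, a contradiction.
\end{proof}

\section{Estimates for symmetric solutions}
\label{symm}

In this section, $\alpha>0$ is arbitrary, $H_0=H_0(p)$ is even and satisfies Assumption \ref{ham}, and
\begin{equation}\label{symdata}
b=0,\qquad V=K\cos(2\pi x_1)+\omega\arctan m,\qquad K\geq1,\quad 0\leq \omega\leq1 .
\end{equation}
We call a function \emph{symmetric} if it depends only on $(x_1,t)$ and is even in $x_1$, and we write $x$ for $x_1$. Fix $\tau\in(0,\frac14)$, $T\geq2\tau$, and $t_0\in[\tau,T-\tau]$. For $0\leq s\leq\frac\tau2$, let
\[
R_s=\left[0,\tfrac12-\tau+s\right]\times\left[t_0-\tfrac\tau2-s,\,t_0+\tfrac\tau2+s\right].
\]
Set $\beta=\min\{\alpha,1\}$ and $N=2\gamma'+1$. Constants now depend only on $\tau,\alpha,\gamma$, and $C_0$.

\begin{pro}\label{local}
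Let $0\leq\ep\leq1$, and let $(u,m)$ be a smooth symmetric solution of \eqref{reg} with $m>0$. For $0\leq s<s'\leq\frac\tau2$,
\begin{equation}\label{key}
K\iint_{R_s}m+\Big(\iint_{R_s}m^{3+3\alpha}\Big)^{1/3}\leq\frac{C}{(s'-s)^N}\iint_{R_{s'}}\big(n^{1+\alpha}+n^{1+\beta}\big).
\end{equation}
\end{pro}
\begin{proof}
Let $Y$ be the integral on the right, and let $\delta=\frac{s'-s}2$. We work in $[0,\frac12]\times[0,T]$, and $J$ denotes the first component of the flux. Set
\[
p=u_x,\qquad F(x,t)=\int_0^xm(y,t)\,dy,\qquad G_0=n^\alpha H_0(Q)-\omega\arctan m .
\]
By symmetry, $p=m_x=J=F=0$ at $x=0$. Differentiating the first equation and integrating the second, we get
\[
p_t+p_{xx}=(G_0)_x+2\pi K\sin(2\pi x),\qquad F_t-F_{xx}=J .
\]

Let $0\leq\zeta\leq1$ be a smooth cutoff that is nonincreasing in $x$, equals $1$ on $R_{s+\delta}$, and vanishes outside $R_{s'}$, with $|\zeta_t|+|\zeta_x|\leq C\delta^{-1}$ and $|\zeta_{xx}|\leq C\delta^{-2}$. The function $\eta=e^{-x}\zeta^{2\gamma'}$ satisfies
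\begin{equation}\label{eta}
\eta\leq-\eta_x\leq C\delta^{-1},\qquad |\eta_t|+|\eta_x|+|\eta_{xx}|\leq C\delta^{-2}\eta^{1/\gamma}.
\end{equation}
We expand $\iint(\eta pF)_t=0$ and integrate by parts in $x$. There are no boundary terms, because $p=F=0$ at $x=0$. The result is
\begin{equation}\label{ident}
\iint \Big[2\pi K\eta F\sin(2\pi x)+\eta(Jp-mG_0)-\eta_xFG_0\Big]=\iint\Big[(\eta_{xx}-\eta_t)pF+2\eta_xpm\Big].
\end{equation}
Assumption \ref{ham} and $0\leq\arctan m\leq2m^\beta$ give
\[
Jp-mG_0\geq m(ch-Cn^\alpha),\qquad G_0\geq ch-C(n^\alpha+n^\beta).
\]
By \eqref{eta}, the last two terms on the left of \eqref{ident} are therefore bounded below by
\[
c\iint\eta(m+F)h-C\delta^{-1}\iint_{R_{s'}}(m+F)(n^\alpha+n^\beta).
\]
By \eqref{eta}, the bound $|p|\leq n^{\alpha/\gamma'}h^{1/\gamma}$, and Young's inequality, the right-hand side of \eqref{ident} is at most
\[
\frac c2\iint\eta(m+F)h+C\delta^{-2\gamma'}\iint_{R_{s'}}(m+F)n^\alpha .
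\]
On each time slice $I$ of $R_{s'}$, we have $F\leq\int_In$. So, for $a>0$, H\"older's inequality gives $\int_IFn^a\leq\int_In\int_In^a\leq\int_In^{1+a}$. Altogether,
\begin{equation}\label{mh}
K\iint\eta F\sin(2\pi x)+\iint_{R_{s+\delta}}mh\leq C\delta^{-2\gamma'}Y .
\end{equation}
The first integrand is nonnegative. For $0\leq x-(\frac12-\tau+s)\leq\delta$, we have $\sin(2\pi x)\geq\sin(\pi\tau)$ and $F(x,t)\geq F(\frac12-\tau+s,t)$. Hence, the first term in \eqref{mh} is at least $cK\delta\iint_{R_s}m$. This bounds the first term in \eqref{key}.

For the second term, we test the Fokker--Planck equation with $m^\alpha$, as in \cite{GV,AP}, but locally. Let $\xi$ be a cutoff that equals $1$ on $R_s$ and vanishes outside $R_{s+\delta}$, with $|\xi_t|+|\xi_x|\leq C\delta^{-1}$. Multiply the equation by $\xi^2m^\alpha$, and set $\varphi=\xi m^{(1+\alpha)/2}$. Since $m_x+J=0$ at $x=0$, Young's inequality yields
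\[
\sup_t\int_0^{1/2}\varphi^2\,dx+\iint\varphi_x^2\leq C\iint_{R_{s+\delta}}\big(m^{\alpha-1}J^2+\delta^{-2}m^{1+\alpha}\big).
\]
Because $2\gamma-2\leq\gamma$, we have $m^{\alpha-1}J^2\leq Cm^{1+\alpha}(1+|Q|^{2\gamma-2})\leq Cmh$. So, by \eqref{mh}, the right-hand side is at most $C\delta^{-2\gamma'}Y$. Finally, $\varphi(\frac12,t)=0$, and thus $\|\varphi(t)\|_\infty^2\leq2\|\varphi(t)\|_2\|\varphi_x(t)\|_2$. Therefore,
\[
\iint_{R_s}m^{3+3\alpha}\leq\iint\varphi^6\leq4\Big(\sup_t\int_0^{1/2}\varphi^2\,dx\Big)^2\iint\varphi_x^2\leq C\big(\delta^{-2\gamma'}Y\big)^3. \qedhere
\]
\end{proof}

The first term of \eqref{key} is linear in $m$, while for $\ep=0$ the right-hand side is superlinear. We exploit this with a De Giorgi iteration, in the spirit of the energy methods for free boundaries in \cite{ADS}.

\begin{pro}\label{extinct}
There is $K_0=K_0(\tau,\alpha,\gamma,C_0)\geq1$ with the following property. Let $K\geq K_0$, and let $m\geq0$ be a bounded function with $\iint_{R_{\tau/2}}m\leq1$ that satisfies \eqref{key}, with $n=m$, for all $0\leq s<s'\leq\frac\tau2$. Then $m=0$ a.e. in $R_0$.
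\end{pro}
\begin{proof}
Let $X(s)=\iint_{R_s}(m^{1+\alpha}+m^{1+\beta})$. For $a\in\{\alpha,\beta\}$, set $\lambda_a=\frac{a}{2+3\alpha}\in(0,\frac13)$. By H\"older's inequality,
\begin{equation}\label{interp}
\iint_{R_s}m^{1+a}\leq\Big(\iint_{R_s}m\Big)^{1-\lambda_a}\Big(\iint_{R_s}m^{3+3\alpha}\Big)^{\lambda_a}.
\end{equation}

We first bound $X(\frac\tau4)$. In \eqref{interp}, we estimate the first factor by $1$ and the second by \eqref{key}. This gives
\[
1+X(s)\leq C(s'-s)^{-N}\big(1+X(s')\big)^{3\lambda_\alpha}.
\]
The numbers $y_i=\log\big(1+X(\frac\tau2-2^{-i}\frac\tau4)\big)$ form a bounded sequence, and $y_i\leq C(i+1)+3\lambda_\alpha y_{i+1}$. Since $3\lambda_\alpha<1$, we get $y_0\leq C\sum_{i\ge0}(i+1)(3\lambda_\alpha)^i$. Thus, $X(\frac\tau4)\leq C_1$, where $C_1$ does not depend on $K$ or $m$.

Next, we estimate both factors in \eqref{interp} by \eqref{key}. Let $\nu=2\lambda_\beta>0$. For $s<s'\leq\frac\tau4$, using $X(s')\leq C_1$, we obtain
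\[
X(s)\leq CK^{-2/3}(s'-s)^{-2N}X(s')^{1+\nu}.
\]
So $X_i=X(2^{-i}\frac\tau4)$ satisfies $X_{i+1}\leq C_2K^{-2/3}4^{Ni}X_i^{1+\nu}$. Choose $K_0\ge1$ with $C_2K_0^{-2/3}C_1^\nu\leq4^{-N/\nu}$. By induction, $X_i\leq C_14^{-Ni/\nu}$ for all $i$. Hence, $X(0)=0$.
\end{proof}

\section{Existence and uniqueness of solutions}
\label{exist}

We first solve the regularized problem.

\begin{pro}\label{regex}
Under Assumptions \ref{data}--\ref{alf}, for $0<\ep\leq1$ and $\sigma=1$, problem \eqref{reg} has a smooth solution with $m>0$. If $H_0,b,V$ are as in Section \ref{symm} and $\Psi,m_0$ are symmetric, the solution can be chosen symmetric.
\end{pro}
\begin{proof}
Let $\mathcal X=C^{1/2,1/4}(\Omega_T)$. Given $\rho\in \mathcal X$, consider the terminal value problem for $u$ in \eqref{reg}, with $m$ replaced by $|\rho|$. The maximum principle and (P1) bound $u$ and $Du$ in terms of $\ep$ and $\|\rho\|_\infty$. Hence, this problem has a unique classical solution \cite[Chapter V]{LSU}. Let $\mathcal S\rho$ be the solution of the linear problem
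\[
m_t-\Delta m=\div\Big(mD_pH_0\Big(x,\frac{Du}{(|\rho|+\ep)^\alpha}\Big)+mb\Big),\qquad m(\cdot,0)=m_0 .
\]
The drift is bounded. So $\mathcal S\rho\geq0$, and $\mathcal S\rho$ is bounded in $C^{3/4,3/8}(\Omega_T)$ in terms of $\ep$ and $\|\rho\|_\infty$. Thus, $\mathcal S\colon \mathcal X\to \mathcal X$ is compact. It is continuous by these bounds and the uniqueness for the two problems.

Suppose that $\rho=\sigma\mathcal S\rho$ with $0\leq\sigma\leq1$. Then $\rho\geq0$, and $(u,\rho)$ solves \eqref{reg}. This solution is smooth by Lemma \ref{boot}. Corollary \ref{holder} or Proposition \ref{bounded} bounds $\|\rho\|_\infty$, and hence $\|\rho\|_{\mathcal X}$, independently of $\sigma$. By Schaefer's theorem, $\mathcal S$ has a fixed point, which is positive by the maximum principle. In the symmetric case, we apply the same argument in the closed subspace of symmetric functions, which $\mathcal S$ preserves.
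\end{proof}

The next proof is the monotonicity argument of \cite{LCDF}, in the form given to it in \cite{AP}. It is short here because the solutions are bounded.

\begin{pro}\label{unique}
Let $\alpha>0$. Under Assumptions \ref{data}, \ref{ham}, \ref{mono}, and \ref{incr}, problem \eqref{maineq} has at most one weak solution.
\end{pro}
\begin{proof}
Let $(u,m)$ and $(\hat u,\hat m)$ be weak solutions. Inequality \eqref{sub} extends to all bounded $\phi\geq0$ with $\phi\in L^2(0,T;H^1)$ and $\phi_t\in L^2(0,T;H^{-1})$. Indeed, reflection in time and mollification give smooth nonnegative approximations that converge in these norms, and boundedly almost everywhere. We take $\phi=\zeta(t)\hat m$, with $\zeta\geq0$ smooth, and use the equation for $\hat m$:
\begin{equation}\label{cross}
\zeta(0)\int u_0m_0+\iint\zeta'u\hat m\leq\zeta(T)\int\Psi\hat m(T)+\iint\zeta\,(\hat J\cdot Du-\hat mG).
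\end{equation}
Take $\zeta=1$ and combine this with \eqref{energy}. Exchanging the two solutions and adding, we get
\[
\iint\mathcal B\leq0,\qquad \mathcal B=(J-\hat J)\cdot(Du-D\hat u)-(m-\hat m)(G-\hat G).
\]

Let $f=m-\hat m$ and $e=Du-D\hat u$. We claim that $\mathcal B\geq f\,(V(x,m)-V(x,\hat m))$. If $\hat m=0<m$, the difference of the two sides is $m^{1+\alpha}\ell\geq0$. The case $m=0<\hat m$ is the same, and both sides vanish if $m=\hat m=0$. Suppose that both densities are positive. Let $m_s=\hat m+sf$, $Q_s=(D\hat u+se)/m_s^\alpha$, $A_s=D^2_{pp}H_0(x,Q_s)$, and $e_s=e-\frac\alpha2m_s^{\alpha-1}fQ_s$. Differentiating along this segment shows that the difference equals
\[
\int_0^1\Big[\alpha m_s^{\alpha-1}f^2\Big(\ell(x,Q_s)-\frac\alpha4Q_s^tA_sQ_s\Big)+m_s^{1-\alpha}e_s^tA_se_s\Big]ds,
\]
which is nonnegative by Assumption \ref{mono}.

Assumption \ref{incr} now gives $m=\hat m$. Since $A_s>0$, we get $Du=D\hat u$ on $\{m>0\}$, and both gradients vanish elsewhere. Thus, $u-\hat u=k(t)$ for some function $k$.

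Finally, consider \eqref{cross} with the two solutions equal. By \eqref{energy}, it is an equality for $\zeta=1$. Applying it to $\|\zeta\|_\infty\pm\zeta$, we see that it is an equality for every smooth $\zeta$. The right-hand side is the same for $u$ and $\hat u$. Since $\int m(t)=1$, we get $\int_0^T\zeta'k\,dt=0$ whenever $\zeta(0)=0$. Hence, $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_\ep,m_\ep)$ be given by Proposition \ref{regex}. By Corollary \ref{holder} and Proposition \ref{bounded}, $u_\ep$ and $m_\ep$ are uniformly bounded. By \eqref{pw1}--\eqref{three}, $h_\ep$ and $G_\ep$ are bounded in $L^1$, and $J_\ep$ is bounded in $L^{\gamma'}\subset L^2$. Multiplying the two equations by $u_\ep$ and $m_\ep$, respectively, we bound $Du_\ep$ and $Dm_\ep$ in $L^2$. By the Aubin--Lions--Simon lemma, along a sequence $\ep\to0$, $(u_\ep,m_\ep)\to(u,m)$ in $L^2$, almost everywhere, and weakly in $L^2(0,T;H^1)$. Moreover, $m_\ep(T)\rightharpoonup m(T)$ in $L^2$, and we may assume that $u_\ep(0)$ converges weakly-$*$ in $L^\infty$ to some $u_0$.

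Let $\Reg$ be the union of the relatively open sets $O\subset\Omega_T$ with $\liminf_{\ep}\inf_Om_\ep>0$. By Lemma \ref{boot}, the convergence holds in $C^\infty_{\rm loc}(\Reg)$. So $(u,m)$ is a smooth solution in $\Reg$, with $m>0$. If $\gamma<2$, Corollary \ref{holder} shows that $m_\ep\to m$ uniformly and that $m\in C^{\theta,\theta/2}(\Omega_T)$. Hence, $\Reg=\{m>0\}$.

If $\gamma=2$, we normalize as in Section \ref{quad}, with $\bar M=1+\sup_\ep\|m_\ep\|_\infty$. Let $z\in\td\times(0,T)$ be a Lebesgue point of $(u,m)$, with respect to parabolic cylinders, at which $m(z)>0$. Set $\mu=\frac{m(z)}{2\bar M}$. For some small $r$, the limit satisfies $w_{z,r}>\mu$ and $E(z,r)<\delta_1$. The same inequalities then hold for $(u_\ep,m_\ep)$ when $\ep$ is small. By Corollary \ref{epsreg}, $m_\ep\geq\frac{\mu\bar M}2$ in $P_{r/2}(z)$, so $z\in\Reg$. Thus, in both cases, $m=0$ a.e. in $Z=\Omega_T\setminus\Reg$.

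It remains to check Definition \ref{weak}. In $Z$, $n_\ep\to0$ boundedly almost everywhere. By \eqref{pw2}, H\"older's inequality, and $0<\alpha<\gamma'$, both $Du_\ep$ and $J_\ep$ tend to zero in $L^1(Z)$. Hence, $Du=0$ a.e. in $Z$, and $J_\ep\rightharpoonup J$ in $L^2(\Omega_T)$, with $J$ as in \eqref{GJ}. This gives the Fokker--Planck equation and its initial condition.

The functions $G_\ep$ and $J_\ep\cdot Du_\ep-m_\ep G_\ep$ are uniformly bounded below. In $\Reg$, they converge pointwise to $G$ and $J\cdot Du-mG$. They also satisfy
\[
G_\ep\geq-Cn_\ep^\alpha-V(x,m_\ep),\qquad J_\ep\cdot Du_\ep-m_\ep G_\ep\geq-Cm_\ep .
\]
So, a.e. in $Z$, their lower limits are at least $-V(x,0)$ and $0$, respectively. The regularized solutions satisfy \eqref{sub} and \eqref{energy} with equality. By Fatou's lemma, $G\in L^1$, and \eqref{sub} and \eqref{energy} hold for the limit. Uniqueness is Proposition \ref{unique}.
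\end{proof}

\section{Vacuum and the time of existence}
\label{last}

\begin{proof}[Proof of Theorem \ref{vacuum}]
Take $K_0$ from Proposition \ref{extinct}, and let $K\geq K_0$. Suppose that $(u,m)$ is a smooth solution with $m>0$. The problem is invariant under $x\mapsto-x$ and under translations in $x_2,\dots,x_d$. By Proposition \ref{unique}, $(u,m)$ is symmetric. Proposition \ref{local}, with $\ep=0$, and Proposition \ref{extinct} give $m=0$ in $R_0$. This contradiction proves (1).

If $(\gamma,\alpha)\neq(2,2)$, Assumption \ref{alf} holds by Remark \ref{range}. By the proof of Theorem \ref{main}, the unique weak solution is a bounded a.e. limit of the symmetric solutions of Proposition \ref{regex}. Letting $\ep\to0$ in \eqref{key}, we see that $m$ satisfies \eqref{key} with $n=m$. By Proposition \ref{extinct}, $m=0$ a.e. in $R_0$. Since $m$ is even and $t_0\in[\tau,T-\tau]$ is arbitrary, (2) follows.
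\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
(1) Let $k_0=\min m_0$ and $k_1=\max m_0$. We consider the map $\mathcal S$ from the proof of Proposition \ref{regex}, now with $\ep=0$, on the closed convex set
\[
\mathcal C=\left\{\rho\in\mathcal X:\ \tfrac{k_0}2\leq\rho\leq2k_1\right\}.
\]
As before, $\mathcal S$ is continuous and $\mathcal S(\mathcal C)$ is relatively compact. In this proof, constants do not depend on $V$, $K$, $T$, or $c$.

For $\rho\in\mathcal C$, we have $|G|\leq C(K+|Du|^\gamma)$. By Duhamel's formula, the continuous function $A(t)=\max_{\td\times[t,T]}|Du|$ satisfies
\[
A(t)\leq\|D\Psi\|_\infty+C\sqrt T\,\big(K+A(t)^\gamma\big).
\]
Let $A_0=2(1+\|D\Psi\|_\infty)K^{1/\gamma}$ and $T\leq cK^{-2/\gamma'}$. If $A(t)=A_0$ for some $t$, then $A_0\leq(\frac12+C\sqrt c)A_0$, which is false for small $c$. Since $A(T)<A_0$, we conclude that $|Du|\leq A_0$. The drift is then bounded by $CK^{1/\gamma'}$, and Duhamel's formula gives
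\[
\|\mathcal S\rho-e^{t\Delta}m_0\|_\infty\leq C\sqrt T\,K^{1/\gamma'}\|\mathcal S\rho\|_\infty\leq C\sqrt c\,\|\mathcal S\rho\|_\infty .
\]
If $C\sqrt c\leq\frac{k_0}{4k_1}$, it follows that $\mathcal S\rho\in\mathcal C$. By Schauder's theorem, $\mathcal S$ has a fixed point. The corresponding solution is smooth by Lemma \ref{boot}.

(2) Take $K_0$ from Proposition \ref{extinct}, with $\tau=\frac18$. For $K\geq K_0+2$, let $k$ be the largest integer with $K_0k^{\gamma'}+2\leq K$. Then $k^{-2}\leq CK^{-2/\gamma'}$. The potential
\[
V(x,m)=K_0k^{\gamma'}\cos(2\pi kx_1)+\arctan m
\]
satisfies $|V|\leq K$. Suppose that $(u,m)$ is a smooth solution with $m>0$ for some $T\geq k^{-2}$. By Proposition \ref{unique}, it is symmetric and $\frac1k$-periodic in $x_1$. The pair
\[
\tilde u(x,t)=k^{2-\gamma'}u\Big(\frac xk,\frac t{k^2}\Big),\qquad \tilde m(x,t)=m\Big(\frac xk,\frac t{k^2}\Big)
\]
then solves \eqref{maineq} on $\td$, with terminal time $k^2T\geq1$ and data
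\[
\tilde H_0(p)=k^{-\gamma'}H_0(k^{\gamma'-1}p),\qquad \tilde V=K_0\cos(2\pi x_1)+k^{-\gamma'}\arctan m .
\]
Since $(\gamma'-1)\gamma=\gamma'$ and $k\geq1$, $\tilde H_0$ satisfies Assumption \ref{ham} with the same constant $C_0$. Also, $\tilde V$ has the form \eqref{symdata}. Propositions \ref{local} and \ref{extinct} give $\tilde m=0$ in $R_0$, a contradiction.
\end{proof}

\end{document}
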